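\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\proofpart}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\normp}[1]{\lVert #1\rVert_{p}}
\newcommand{\normone}[1]{\lVert #1\rVert_{1}}
\newcommand{\normI}[1]{\lVert #1\rVert_{\infty}}

\title{Matching to the Integer Grid via Dense Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

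\begin{abstract}
Suppose that $n$ points in the plane must be moved to distinct points of
$\Z^2$ with minimum total $\ell_p$ displacement. Gao recently showed how to
find, in $O(n\log^2 n)$ time, a set of $O(n)$ grid points that supports an
optimal solution for all $p\in[1,\infty]$ at once, and deduced an exact
algorithm for $p=1$ with expected running time $\widetilde O(n)$. That proof
prunes a vector of radii over many rounds and analyzes the outcome by a
charging argument across scales.

We give a short direct proof. One extremal choice shows that each grid point
used by an optimal solution lies in a square where the input has at least
constant density. It therefore suffices to keep the maximal dense cells of a
quadtree, each enlarged by a factor of three. These cells are disjoint, so
their total area is $O(n)$. The construction takes $O(n\log n)$ time and works
in every fixed dimension. We also rederive the $\widetilde O(n)$ algorithm,
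running the same flow solver as Gao on a simpler network.
\end{abstract}

\section{Introduction}

Let $h_1,\ldots,h_n$ be points of $\R^2$, not necessarily distinct, which we
call \emph{inputs}. An \emph{assignment} is an injection
$\mu:[n]\hookrightarrow\Z^2$, and it \emph{uses} the grid points in its image.
For $p\in[1,\infty]$, an assignment is \emph{$\ell_p$-optimal} if it minimizes
\[
  \sum_{i=1}^n\normp{h_i-\mu(i)}.
\]
Before a matching or flow algorithm can be applied, $\Z^2$ has to be replaced
by a finite set of candidates. The $n$ grid points closest to each input
suffice, but there can be $n^2$ of these in total.

Gao~\cite{Gao} reduced the number of candidates to $O(n)$. His algorithm keeps
an upper bound on the displacement of each input and tries to lower these
bounds in $O(\log n)$ rounds of range counting. The outcome for one input
depends on earlier outcomes for the others, and it is not monotone from round
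to round. The size analysis consequently needs packing estimates, a growing
sequence of auxiliary regions, and a proof that no input is charged twice.

We avoid bounding individual displacements. Instead we ask which grid points
can be used at all, and find a necessary condition that involves only the
number of inputs in a square. The candidate set then has a one-line
definition, and its size bound has a one-line proof.

\subsection{Our Results}

The first theorem is Gao's candidate-set theorem, with the running time lowered
from $O(n\log^2n)$ to $O(n\log n)$.

\begin{theorem}[Linear-size candidate set]\label{thm:candidates}
Given $h_1,\ldots,h_n\in\R^2$, a deterministic algorithm lists a set
$\calC\subseteq\Z^2$ such that:
\begin{enumerate}[label=(\roman*)]
  \item for all $p\in[1,\infty]$, every $\ell_p$-optimal assignment uses only
  points of $\calC$;
  \item $|\calC|=O(n)$;
  \item the running time is $O(n\log n)$, whatever the spread of the inputs.
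\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{sec:dense} and~\ref{sec:cells} and invokes no
outside result. Changing only its constants gives the same theorem for $\Z^d$
(Appendix~\ref{sec:higher}), which answers the question about higher
dimensions raised in~\cite{Gao}. We then reprove Gao's algorithmic theorem.

\begin{theorem}[Exact rectilinear matching]\label{thm:algorithm}
Consider a word RAM with $\Theta(\log n)$-bit words. Assume that, for some
$B=O(\log n)$, each input coordinate is $2^{-B}$ times an integer of $O(1)$
words. Then a randomized algorithm finds an $\ell_1$-optimal assignment in
expected time $\widetilde O(n)$.
\end{theorem}

As in~\cite{Gao}, this second theorem relies on the minimum-cost flow algorithm
of Dong et al.~\cite{Dong} for graphs with small separators.

\subsection{Technical Overview}

\paragraph{Dense squares.}
If an optimal assignment moves $h_j$ a distance $r$, then it uses all of the
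roughly $r^2$ grid points nearer to $h_j$. This would force many inputs to lie
near $h_j$, except that the occupants might have come from far away. To exclude
this, given a used grid point $q$, we choose $j$ with the largest displacement
after a penalty for the distance from $\mu(j)$ to $q$. Then no occupant has
moved more than $2r$, and $q$ is within $3r$ of $h_j$.

\paragraph{Heavy cells.}
A dense square meets a dyadic cell of comparable size and density. Any two
dyadic cells are nested or disjoint, so keeping only the maximal dense cells
handles all scales at once.

\paragraph{The $\ell_1$ network.}
Every grid point on a shortest rectilinear route from $h_i$ to $\mu(i)$ is
itself used, and hence is a candidate. So it is enough to take the grid graph
on $\calC$ and join each input to the corners of its unit square.

\subsection{Related Work}

\paragraph{Matching to the Grid.}
The closest work is~\cite{Gao}, which contains the only earlier proofs we know
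of the linear size bound and of Theorem~\ref{thm:algorithm}, together with a
survey of applications. We take from it the observations in
Lemma~\ref{lem:local}, the plan of routing flow through the grid graph to a
single sink, and the method of reading an assignment off the flow. Gao also
obtains approximation algorithms for integer $p$ by passing the candidates to
the algorithm of Agarwal, Chang, and Xiao~\cite{ACX}. Our set can be
substituted there without further change.

\paragraph{Extremal Choices and Dyadic Decompositions.}
Our tools are classical. Maximizing a quantity minus a distance penalty is the
point-selection device of analysis, familiar from Ekeland's
principle~\cite{Ekeland}. Passing to maximal dense dyadic cells is the
Calder\'on--Zygmund decomposition~\cite{CZ}. A one-dimensional relative of our
argument appears in the analysis of linear probing, where a long occupied run
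forces a nearly full dyadic interval~\cite{PT}. Elboim, Spinka, and
Yakir~\cite{ESY} combine dyadic boxes with a distance-penalized maximum of
radii for a different purpose, namely to match a randomly perturbed lattice to
$\Z^d$. Our separator comes from the usual row and column cuts of a grid,
chosen by shifting as in~\cite{HM}.

\section{Preliminaries}

Inputs are always counted with multiplicity, squares are axis-parallel, and
$\widetilde O$ suppresses polylogarithmic factors. We write $\lfloor h\rfloor$
for the coordinatewise floor of $h$. The only facts we need about $\ell_p$ are
the triangle inequality and $\normI{x}\le\normp{x}\le\normone{x}$.

\paragraph{Computational Model.}
Running times refer to the model of Theorem~\ref{thm:algorithm}, which is that
of~\cite{Gao}. The algorithm for Theorem~\ref{thm:candidates} reads only the
points $\lfloor h_i\rfloor$, and parts (i) and (ii) hold for arbitrary real
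inputs.

\begin{lemma}[Closer grid points are used]\label{lem:local}
An $\ell_p$-optimal assignment exists. If $\mu$ is one, and $z\in\Z^2$
satisfies $\normp{h_i-z}<\normp{h_i-\mu(i)}$ for some $i$, then $\mu$ uses $z$.
\end{lemma}
\begin{proof}
Only finitely many assignments have cost below any given bound, so the minimum
is attained. If $z$ were unused, changing $\mu(i)$ to $z$ would give a cheaper
assignment.
\end{proof}

\section{Dense Squares}\label{sec:dense}

The following lemma carries all the geometry of the proof. Note that its
conclusion mentions neither the norm nor the assignment.

\begin{lemma}[Used grid points lie in dense squares]\label{lem:dense}
Let $q$ be a grid point used by an $\ell_p$-optimal assignment $\mu$. For some
integer $a\ge1$, there is a closed square of side $6a$ that contains $q$ and at
least $a^2/2$ inputs.
\end{lemma}
\begin{proof}
Write $r_k=\normp{h_k-\mu(k)}$. Choose $j\in[n]$ to maximize
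\[
  \Phi(j)=2r_j-\normp{\mu(j)-q},
\]
and put $r=r_j$ and $a=\max\{1,\lceil r\rceil\}$. We show that
$W=h_j+[-3a,3a]^2$ is the required square. It contains every point within
$\ell_p$-distance $3r$ of $h_j$.

The index assigned to $q$ has $\Phi\ge0$, so $\Phi(j)\ge0$. Hence
$\normp{\mu(j)-q}\le2r$ and $\normp{h_j-q}\le3r$, which gives $q\in W$.

Let $J=\{k\in[n]:\normp{\mu(k)-h_j}\le r\}$, and note that $j\in J$. For
$k\in J$, the inequality $\Phi(k)\le\Phi(j)$ gives
\[
  2r_k-2r\le\normp{\mu(k)-q}-\normp{\mu(j)-q}\le\normp{\mu(k)-\mu(j)}\le2r.
\]
Thus $r_k\le2r$ and $\normp{h_k-h_j}\le r_k+r\le3r$, so $h_k\in W$.

Finally, an open interval of length $r$ contains at least $a-1$ integers, so
$h_j+(-r/2,r/2)^2$ contains at least $(a-1)^2$ grid points. Each of them is at
$\ell_p$-distance less than $r$ from $h_j$. By Lemma~\ref{lem:local}, each
equals $\mu(k)$ for some $k$, and this $k$ lies in $J\setminus\{j\}$. Therefore
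$|J|\ge(a-1)^2+1\ge a^2/2$.
\end{proof}

\section{Linear-Size Candidates from Heavy Cells}\label{sec:cells}

A \emph{cell} of side $s\in\{1,2,4,\ldots\}$ is a set $Q=sz+[0,s)^2$ with
$z\in\Z^2$. Any two cells are nested or disjoint. Let $3Q=Q+[-s,s]^2$ be the
union of $Q$ and its eight neighbors of the same side. It contains $9s^2$ grid
points, and $Q\subseteq Q'$ implies $3Q\subseteq3Q'$.

\begin{definition}[Heavy cells and the candidate set]\label{def:heavy}
Let $K=8\cdot12^2$. A cell of side $s$ is \emph{heavy} if it contains at least
$s^2/K$ inputs. With $\calM$ the family of inclusion-maximal heavy cells, set
\[
  \calC=\Z^2\cap\bigcup_{Q\in\calM}3Q.
\]
\end{definition}

Heavy cells have side at most $\sqrt{Kn}$, so each is contained in a member of
$\calM$. Algorithm~\ref{alg:cells} computes $\calC$ by descending a quadtree.

\begin{algorithm}[ht]
\caption{Candidates from maximal heavy cells}\label{alg:cells}
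\begin{algorithmic}[1]
\State Let $S$ be the least power of two with $S^2\ge Kn$
\State Push each cell of side $S$ that contains an input onto a stack
\While{the stack is not empty}
  \State Pop a cell $Q$
  \If{$Q$ is heavy}
    \State Report the points of $3Q\cap\Z^2$
  \Else
    \State Push each quadrant of $Q$ that contains an input
  \EndIf
\EndWhile
\State \Return the reported points, without duplicates
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:candidates}]
We check the three properties in order.

\proofpart{Containment.}
Let $q$ be used by an $\ell_p$-optimal assignment, and let $W$ be the square of
side $6a$ from Lemma~\ref{lem:dense}. Take the power of two $s$ with
$6a\le s<12a$. Then $W$ lies in a $2\times2$ block of cells of side $s$. One of
these four cells, $Q$, contains at least $a^2/8>s^2/K$ inputs and is heavy. The
block lies in $3Q$, so $q\in3Q\subseteq3Q'$, where $Q'\in\calM$ contains $Q$.

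\proofpart{Size.}
The cells of $\calM$ are disjoint and heavy, so
\[
  |\calC|\le\sum_{Q\in\calM}9\operatorname{side}(Q)^2
  \le9K\sum_{Q\in\calM}|\{i:h_i\in Q\}|\le9Kn.
\]

\proofpart{Construction time.}
No cell of side greater than $S$ is heavy, while every unit cell containing an
input is. Hence the descent stops exactly at the cells of $\calM$. Store each
cell with the list of its inputs. The initial lists are found by one sort.
Splitting the lists costs $O(n)$ per level, and there are
$1+\log_2S=O(\log n)$ levels. By the last display, at most $9Kn$ points are
reported, counting repetitions, and one more sort removes the duplicates. The
total time is $O(n\log n)$.
\end{proof}

\begin{remark}[Other objectives]
Optimality entered only through the exchange in Lemma~\ref{lem:local}. The same
set $\calC$ therefore contains the image of every minimizer of
$\sum_i g_i(\normp{h_i-\mu(i)})$ for strictly increasing functions $g_i$. This
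includes total squared displacement.
\end{remark}

\section{The \texorpdfstring{$\ell_1$}{L1} Flow Network}\label{sec:flow}

\paragraph{Network construction.}
The network $G$ has a vertex of supply $1$ for each $i\in[n]$, a vertex for
each candidate $z\in\calC$, and a sink $\tau$ of demand $n$. Its arcs are:
\begin{enumerate}[label=(\roman*)]
  \item $i\to z$, of capacity $1$ and cost $\normone{h_i-z}$, for each
  candidate $z\in\lfloor h_i\rfloor+\{0,1\}^2$;
  \item $z\to z'$, of capacity $n$ and cost $1$, for each ordered pair of
  candidates with $\normone{z-z'}=1$;
  \item $z\to\tau$, of capacity $1$ and cost $0$, for each candidate $z$.
\end{enumerate}
There are $O(n)$ arcs, and binary search in the sorted set $\calC$ finds them
in $O(n\log n)$ time.

\begin{lemma}[Flows and assignments]\label{lem:flow}
The network $G$ has a feasible flow. If a minimum-cost flow is the sum of unit
paths $i\to\cdots\to\nu(i)\to\tau$ for $i\in[n]$, then $\nu$ is an
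$\ell_1$-optimal assignment.
\end{lemma}
\begin{proof}
Let $\mu$ be $\ell_1$-optimal. For each $i$, round both coordinates of $h_i$
toward those of $\mu(i)$, reaching a point of $\lfloor h_i\rfloor+\{0,1\}^2$,
and continue along a monotone grid path to $\mu(i)$. This route has length
$\normone{h_i-\mu(i)}$. Its grid points other than $\mu(i)$ are strictly closer
to $h_i$ than $\mu(i)$ is. So all its grid points are used, by
Lemma~\ref{lem:local}, and lie in $\calC$, by Theorem~\ref{thm:candidates}.
Extended to $\tau$, the $n$ routes form a feasible flow with the same cost as
$\mu$.

The map $\nu$ is injective because the arcs into $\tau$ have capacity $1$. By
the triangle inequality, it costs no more than the minimum-cost flow, and hence
no more than $\mu$.
\end{proof}

The flow solver needs small separators, which we obtain by sorting.

\begin{lemma}[Bisection]\label{lem:separator}
Any set of $m\ge2$ arcs of $G$ can be split in $O(m\log m)$ time into parts of
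sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ that share $O(\sqrt m)$
vertices.
\end{lemma}
\begin{proof}
Place an arc at $z$ if its tail is the candidate $z$, and at
$\lfloor h_i\rfloor$ if its tail is $i\in[n]$. Every arc incident to a
candidate is then placed within $\ell_\infty$-distance $1$ of it.

Let $k=\lceil\sqrt m\rceil$. There are $k$ ways to divide $\Z^2$ into strips of
$k$ consecutive columns. Call a candidate a \emph{border} vertex if it is in
the first or last column of its strip. For each candidate this happens in at
most two of the divisions. Our arcs have at most $2m$ endpoints, so in some
division at most $4m/k$ endpoints are border vertices. Find such a division by
tallying $x$-coordinates modulo $k$.

Sort the arcs by strip, then by row, then by tail, and cut the list in the
middle. Let $e$ be the last arc of the first part. If a vertex $v$ is shared,
then $e$ lies weakly between two arcs incident to $v$. If $v\in[n]$, these two
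arcs have the same sort key, so $v$ is the tail of $e$. If $v$ is a non-border
candidate, both arcs are placed in the strip of $v$ and within one row of $v$,
and hence so is $e$. At most $3k$ candidates are in this position relative to
$e$. Adding $\tau$ and the border vertices, at most $2+3k+4m/k=O(\sqrt m)$
vertices are shared.
\end{proof}

We use the case $\alpha=1/2$ of \cite[Corollary~2 in the arXiv version]{Dong}.

\begin{theorem}[Dong et al.]\label{thm:solver}
Fix $b<1$ and a subgraph-closed family of graphs. Suppose that in any member
with $m$ edges one can find, in time $s(m)$ with $s$ convex, $O(\sqrt m)$
vertices whose removal leaves two mutually nonadjacent parts with at most $bm$
edges each. Then a minimum-cost flow in a member with $m$ edges, with integer
demands, capacities, and costs of absolute value at most $M$, can be computed
in expected time $\widetilde O(m\log M+s(m))$.
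\end{theorem}

The flow may be taken to be integral. Indeed, for integer demands and
capacities, a feasible flow can be rounded to an integral one of no greater
cost in $O(m\log m)$ time~\cite{KP}.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Build $\calC$ and $G$, and multiply the costs by $2^B$. All data are now
integers of absolute value at most $\max\{n,2^{B+1}\}=n^{O(1)}$. Consider the
family of all subgraphs of such networks, with vertices keeping their labels
and coordinates. Taking the shared vertices of Lemma~\ref{lem:separator} as the
separator, we may apply Theorem~\ref{thm:solver} with $b=2/3$ and
$s(m)=O(m\log m)$. This gives an integral minimum-cost flow $f$ in expected
time $\widetilde O(n)$.

We recover the assignment as in~\cite{Gao}. Directed cycles of $G$ consist of
arcs of type (ii) and have positive cost, so the support of $f$ is acyclic.
Put a token labeled $i$ at each vertex $i\in[n]$, and visit the vertices in
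topological order. At each vertex, concatenate the lists of tokens that have
arrived, and cut off $f(e)$ tokens for each outgoing arc $e$. By flow
conservation, the counts match. With lists stored as balanced trees, a cut or
concatenation takes $O(\log n)$ time~\cite[Section~6.2.3]{Knuth}, for a total
of $O(n\log n)$. The tokens trace unit paths whose sum is $f$. Assigning $i$ to
the candidate from which its token enters $\tau$ is therefore optimal, by
Lemma~\ref{lem:flow}.
\end{proof}

\section{Conclusion}

An optimal assignment uses a grid point only if some square around that point
is dense with inputs, and such squares cover area $O(n)$. These two facts
replace both the pruning procedure of~\cite{Gao} and its amortized analysis.

We chose constants to keep the proof short, and they are large: an isolated
input receives $96^2$ candidates here, against at most $25$ under Gao's
pruning. It would be interesting to know the least $c$ for which $cn$
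candidates always suffice for all $\ell_p$ norms together.

\appendix

\section{Higher Dimensions}\label{sec:higher}

\begin{proposition}[Candidates in $\Z^d$]
For each fixed $d\ge1$, Theorem~\ref{thm:candidates} holds for assignments of
points of $\R^d$ to $\Z^d$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:local} holds in any dimension. Given a used grid point $q$,
define $j$, $r$, and $J$ as in Lemma~\ref{lem:dense}. The triangle inequality
again places $q$ and all $h_k$ with $k\in J$ within distance $3r$ of $h_j$.
With $a=\max\{1,\lceil2r/d\rceil\}$, they lie in a closed cube $W$ of side
$3da$. The cube $h_j+(-r/d,r/d)^d$ contains at least $(a-1)^d$ grid points, all
at distance less than $r$ from $h_j$. Hence $|J|\ge(a-1)^d+1\ge2(a/2)^d$, by
convexity.

Call a dyadic cube of side $s$ heavy if it contains at least $s^d/K_d$ inputs,
where $K_d=(24d)^d/2$, and define $\calC$ as in Definition~\ref{def:heavy}.
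For the power of two $s$ with $3da\le s<6da$, the cube $W$ lies in a
$2\times\cdots\times2$ block of dyadic cubes of side $s$. One of them contains
at least $2(a/4)^d>s^d/K_d$ inputs, so $q\in\calC$. Disjointness of the maximal
heavy cubes gives $|\calC|\le3^dK_dn$. Algorithm~\ref{alg:cells}, started at
the least power of two $S$ with $S^d\ge K_dn$ and run with $2^d$ children per
cube, takes $O(n\log n)$ time for fixed $d$.
\end{proof}

\end{document}
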